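# A short proof of the classification of minimal semisymmetric elementary abelian covers of the Möbius–Kantor graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malnič, Marušič, Miklavič and Potočnik classified the minimal semisymmetric elementary abelian covers of the Möbius–Kantor graph, using a computer-generated subgroup lattice and a case analysis of invariant subspaces of $9\times9$ matrices. We give a short proof by hand. We label the 24 edges by the 24 Hurwitz units, and read off the covers for all odd primes at once from the left ideals of the quaternions modulo $p$. A dimension count settles $p=2$.

## 1. Introduction

The Möbius–Kantor graph $X=\mathrm{GP}(8,3)$ has vertices $u_n,v_n$ ($n\in\mathbb Z_8$) and edges $u_nu_{n+1}$, $v_nv_{n+3}$ and $u_nv_n$. We call the edges $u_nv_n$ *spokes*, and the arcs $(u_n,u_{n+1})$ and $(v_n,v_{n+3})$ *rim arcs*. The graph is bipartite: colour $u_{2m}$ and $v_{2m+1}$ black, and the other vertices white.

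Fix a prime $p$ and put $F=\mathbb F_p$. A *cover* is a regular covering projection $\wp\colon\tilde X\to X$, with $\tilde X$ connected, whose group of covering transformations is an elementary abelian $p$-group. Covers $\wp,\wp'$ are *isomorphic* if $g\wp=\wp'\tilde g$ for some $g\in\operatorname{Aut}X$ and some graph isomorphism $\tilde g$. They are *equivalent* if one can take $g=1$. If $g\wp=\wp\tilde g$ for some automorphism $\tilde g$, then $g$ *lifts*.

A cover is *edge-transitive* if the group of automorphisms that lift is edge-transitive. It is *semisymmetric* if this group is edge-transitive but not vertex-transitive. A nontrivial cover with one of these properties is *minimal* if it does not factor through a smaller nontrivial cover of $X$ with the same property.

A voltage assignment $\zeta$ with values in $F^r$ changes sign when an arc is reversed. It defines the covering graph on $V(X)\times F^r$ in which $(u,c)$ is adjacent to $(v,c+\zeta(u,v))$. We need two assignments. Let
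$$C=\{(x,y)\in F^2: x^2+y^2=-1\}.$$

* For $(x,y)\in C$, the assignment $\zeta_{x,y}$ is zero on the rim arcs. Its values on $(u_n,v_n)$ for $n=0,1,2,3$ are
$$(1,0),\quad (x,y),\quad (0,1),\quad (-y,x),$$
and its values for $n=4,5,6,7$ are the negatives of these, in the same order.
* For $\xi\in F$, the assignment $\theta_\xi$ is $0$ on the spokes, $1$ on the rim arcs that start at a black vertex, and $\xi$ on the other rim arcs.

Let $M$ be the colour-preserving subgroup of $\operatorname{Aut}X$, of order 48. Let $H$ be the unique edge-transitive subgroup of order 24 (see Lemma 1).

**Theorem.** *If $p=2$, then all of $\operatorname{Aut}X$ lifts along every edge-transitive cover, so no cover is semisymmetric. If $p$ is odd, the following hold.*

**(a)** *Up to equivalence, the minimal semisymmetric covers are exactly those given by*

* *type I: $\zeta_{x,y}$, with values in $F^2$, where $(x,y)\in C$ and $x+y\ne0$;*
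* *type II: $(\zeta_{x,-x},\theta_\xi)$, with values in $F^3$, where $2x^2=-1$ and $\xi\in F^\times$ has order 3.*

*Covers of type I are minimal edge-transitive. Covers of type II are not.*

**(b)** *The type I covers with parameters $(x,y)$ and $(x',y')$ are isomorphic if and only if $(x',y')\in\{\pm(x,y),\pm(y,x)\}$. All type II covers are isomorphic. The largest group that lifts is $M$ for type I with $x=y$, and is $H$ in all other cases.*

**(c)** *Write $p\equiv\varepsilon\pmod 4$ with $\varepsilon=\pm1$. The number of isomorphism classes of minimal semisymmetric covers is*
$$\frac{p-\varepsilon}4+\begin{cases}1&\text{if }p\equiv1\text{ or }19\pmod{24},\\0&\text{otherwise.}\end{cases}$$

### Previous work

The classification is due to Malnič, Marušič, Miklavič and Potočnik [9], who give the voltages in a different normal form (compared with ours in Section 6). I know of no proof other than theirs. Later work [6] uses their calculation and rechecks one lifting statement by computer.

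The proof in [9] finds the transitive subgroups of $\operatorname{Aut}X$ with Magma, writes down six $9\times9$ matrices, and treats three cases. For $p=2$ it lists the invariant subspaces dimension by dimension in a Jordan basis. For $p\equiv1\pmod4$ it computes in an eigenbasis. For $p\equiv3\pmod4$ it descends from $\mathbb F_{p^2}$, with separate tables for $p=3$.

### What is new

The contributions here are the proof and a single voltage formula for all odd primes. The proof uses no computer, no matrices of automorphisms and no field extension. It treats all odd primes together, including $3$. For $p=2$ it does not need to find any invariant subspace. Apart from textbook algebra and covering space theory, its only input is $|\operatorname{Aut}X|=96$, from [4].

Several ingredients are known. The reduction to invariant subspaces is the standard method of [10]. Representation theory has been applied to the homology of other graphs and maps, for example in [3, 7]. Descriptions of $X$ by the quaternion group appear in [8, 11]. The splitting $9=2+3+4$ appears in coordinates in [9], and so does the final step of counting orbits of a four-group. The argument for $p=2$ uses the idea behind the characterization of distributive modules in [2].

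## 2. The graph and its cohomology

### The graph

The Hurwitz units form a group of 24 real quaternions. It consists of the normal subgroup $Q=\{\pm1,\pm i,\pm j,\pm k\}$ and the elements $\frac12(\pm1\pm i\pm j\pm k)$. We call this group $H$; Lemma 1 justifies the name. Put
$$a=-\tfrac12(1+i+j-k),\qquad b=-\tfrac12(1+i+j+k).$$
Then
$$1+a+a^2=0,\qquad 1+b+b^2=0,\qquad ab=i,\qquad ba=j. \tag{1}$$
So $A=\langle a\rangle$ and $B=\langle b\rangle$ have order 3, are complements to $Q$, and generate $H$.

Form the bipartite graph with black vertices $hA$, white vertices $hB$ and edge set $H$, where the edge $h$ is directed from $hA$ to $hB$. By (1), for $q\in Q$ the edges $q,\ qa,\ qa^2$ go from $qA$ to $qB,\ qiB,\ -qjB$ respectively. Put
$$u_{2m}=k^mA,\qquad u_{2m+1}=k^miB,\qquad v_{2m}=k^mB,\qquad v_{2m+1}=k^miA.$$
In the same order, the three edges at $u_{2m}$ go to $v_{2m},u_{2m+1},u_{2m-1}$, and those at $v_{2m+1}$ go to $u_{2m+1},v_{2m+4},v_{2m-2}$. Hence this graph is $X$. Moreover:

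* the spokes $u_nv_n$, for $n=0,\dots,7$, are the edges $1,i,k,j,-1,-i,-k,-j$, and they are directed from $u_n$ to $v_n$ exactly when $n$ is even;
* $Qa$ consists of the rim arcs that start at black vertices;
* $Qa^2$ consists of the reverses of the other rim arcs.

### The group

The group $H$ acts on $X$ by left multiplication, regularly on the edges. Its subgroup $Q$ acts freely on the vertices. Conjugation by $i+j$, $i-j$ and $k$ gives automorphisms $\rho$, $\sigma$ and $\tau$ of $H$:
$$
\begin{array}{c|ccc|cc}
 & i & j & k & a & b\\ \hline
\rho & j & i & -k & b & a\\
\sigma & -j & -i & -k & a^{-1} & b^{-1}\\
\tau & -i & -j & k & b^{-1} & a^{-1}
\end{array} \tag{2}
$$
The four-group $K=\{1,\rho,\sigma,\tau\}$ preserves $\{A,B\}$, so it acts on $X$. Here $\sigma$ preserves the colours, while $\rho$ and $\tau$ exchange them. The 96 edge permutations $h\mapsto g\,\kappa(h)$, with $g\in H$ and $\kappa\in K$, are distinct. Therefore $\operatorname{Aut}X=H\rtimes K$ and $M=H\langle\sigma\rangle$.

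**Lemma 1.** *The edge-transitive subgroups of $\operatorname{Aut}X$ are the groups $HL$ with $L\le K$. Such a group is vertex-transitive if and only if $L$ contains $\rho$ or $\tau$.*

*Proof.* An edge-transitive subgroup has order divisible by 24. Either it is vertex-transitive or its vertex orbits are the two colour classes, so these orbits have length 16 or 8. Its stabilizers of the vertices $A$ and $B$ therefore contain elements of order 3. These elements lie in $H$, which is normal of index 4, so they generate $A$ and $B$ respectively. Thus the subgroup contains $H$. The rest follows because $H$ is transitive on the edges and on each colour class. ∎

### Covers as submodules

By covering space theory [5, §1.3], equivalence classes of covers correspond to normal subgroups of $\pi_1(X)$ whose quotient is an elementary abelian $p$-group. Taking annihilators, they correspond to the subspaces of
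$$V=\operatorname{Hom}(\pi_1(X),F)=H^1(X;F).$$
This correspondence has three standard properties (see also [10]).

* If $\wp$ corresponds to $U$ and $g\in\operatorname{Aut}X$, then $g\wp$ corresponds to $gU$. In particular, $g$ lifts if and only if $gU=U$.
* The cover of $U$ factors through the cover of $U'$ if and only if $U'\subseteq U$.
* If cochains $f_1,\dots,f_r$ represent a basis of $U$, then $(f_1,\dots,f_r)$ is a voltage assignment for the cover of $U$.

The edge set is $H$, so the space of 1-cochains is the group algebra $FH$. We write $[h]$ for its basis elements. Up to sign, the coboundary of a vertex is the sum of its three edges. Hence
$$V=FH/I,$$
where $I$ is the left ideal generated by $[1]+[a]+[a^2]$ and $[1]+[b]+[b^2]$. The group $H$ acts by left multiplication. An element $\kappa\in K$ acts by $[h]\mapsto[\kappa(h)]$, up to an overall sign when it exchanges the colours. We ignore this sign, since it does not affect subspaces.

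Lemma 1 now gives the following reduction.

> *Edge-transitive covers correspond to $H$-submodules of $V$, and their isomorphism classes to $K$-orbits of submodules. The largest group that lifts is $HL$, where $L$ is the stabilizer of the submodule in $K$. The cover is semisymmetric if and only if both $\rho$ and $\tau$ move the submodule.*

For $R\le H$, let $V_R$ be the largest quotient of $V$ on which $R$ acts trivially.

**Lemma 2.** *If $R\le Q$, then $\dim V_R=1+8/|R|$. If $p=2$, then $\dim V_A\le1$.*

*Proof.* The space $V_R$ has one generator for each edge of the connected quotient multigraph $R\backslash X$, and one relation for each vertex. The relation is the sum of the incident edges, multiplied by the order of the corresponding vertex stabilizer in $R$. In both cases of the lemma, this order is invertible in $F$. So $V_R\cong H^1(R\backslash X;F)$, which has dimension $1+\#\text{edges}-\#\text{vertices}$.

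For $R\le Q$ this equals $1+24/|R|-16/|R|$. The group $A$ has 8 orbits on edges. It has at least 4 orbits on each colour class of 8 vertices, since its orbits have size 1 or 3. ∎

## 3. The prime 2

Let $p=2$. The normal 2-subgroup $Q$ acts trivially on every simple $FH$-module. The simple modules are therefore those of the group $H/Q$ of order 3: the trivial module and one module of dimension 2.

We claim that *$V$ has no subquotient $S\oplus S$ with $S$ simple.* The nullity of a linear operator cannot increase on passing to an invariant subspace (compare kernels) or to a quotient (compare cokernels). By Lemma 2, the operator $[i]-[1]$ has nullity 3 on $V$, and $[a]-[1]$ has nullity at most 1. If $\dim S=2$, the first operator has nullity 4 on $S\oplus S$. If $S$ is trivial, the second has nullity 2 on $S\oplus S$. This proves the claim.

Let $U$ be a submodule and let $U'=\kappa U$ with $\kappa\in K$. The map $\kappa$ takes a composition series of $U$ to one of $U'$, and simple modules are determined by their dimensions. So $U$ and $U'$ have the same composition factors, counted with multiplicity. The same is then true of the two summands in
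$$\frac{U+U'}{U\cap U'}=\frac U{U\cap U'}\oplus\frac{U'}{U\cap U'}.$$
By the claim, these summands have no composition factor in common. Hence both are zero, and $U'=U$. Thus $\operatorname{Aut}X$ fixes every submodule, which proves the theorem for $p=2$. ∎

## 4. The submodules for odd primes

From now on $p$ is odd. Let $D=F\oplus Fi\oplus Fj\oplus Fk$ be the algebra of quaternions modulo $p$, and let $E=F[w]/(w^2+w+1)$. There are surjective algebra homomorphisms
$$\varphi\colon FH\to D,\quad [h]\mapsto h,\qquad\qquad \pi\colon FH\to E,\quad [qa^m]\mapsto w^m\quad(q\in Q).$$
By (1) we have $\pi([b])=w^{-1}$, and both maps vanish on $I$. So they are defined on $V$. They commute with $K$ if $K$ acts on $D$ by (2), and on $E$ by
$$\rho(w)=\sigma(w)=w^{-1},\qquad\tau(w)=w.$$

**Lemma 3.** *There is an $\operatorname{Aut}X$-invariant decomposition $V=V_2\oplus V_3\oplus V_4$ such that $\pi\colon V_2\to E$ and $\varphi\colon V_4\to D$ are bijective and $V_3$ is a simple $H$-module. Every $H$-submodule of $V$ is the sum of its intersections with the three summands.*

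*Proof.* For $R\le Q$ put $e_R=|R|^{-1}\sum_{r\in R}[r]$, so that $e_RV\cong V_R$. Let $Z=\{\pm1\}$. The elements
$$e_Q,\qquad e_Z-e_Q,\qquad 1-e_Z$$
are orthogonal central idempotents of $FH$. They sum to 1 and are fixed by $K$. Let $V_2,V_3,V_4$ be their images in $V$. These are invariant, and the idempotents split every submodule as claimed. By Lemma 2, the dimensions are $2$, $5-2=3$ and $9-5=4$.

Since $\pi(e_Q)=1$, the map $\pi$ takes $V_2$ onto $E$. Since $\varphi(1-e_Z)=1$, the map $\varphi$ takes $V_4$ onto $D$. Both restrictions are bijective by dimension.

The four-group $Q/Z$ acts diagonalizably on $V_3$ and fixes no nonzero vector. So a nonzero submodule of $V_3$ contains an eigenvector for a nontrivial character of $Q/Z$. The element $a$ permutes the three nontrivial characters cyclically, because it has order 3 and $a^{-1}ia=j$. Hence the submodule has dimension 3. ∎

Identify $V_2$ with $E$ and $V_4$ with $D$. The submodules of $V$ are then exactly the sums
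$$U=U_E\oplus U_3\oplus U_D,$$
where $U_E$ is an ideal of $E$, $U_3$ is $0$ or $V_3$, and $U_D$ is a left ideal of $D$. An element of $K$ fixes $U$ if and only if it fixes $U_E$ and $U_D$.

**Ideals of $E$.** The nonzero proper ideals are the lines $E_\xi=(1-\xi w)E$, one for each root $\xi\in F$ of $\xi^2+\xi+1$. The element $\tau$ fixes them, while $\rho$ and $\sigma$ send $E_\xi$ to $E_{1/\xi}$. So the ideals moved by $\rho$, or by $\sigma$, are exactly the $E_\xi$ with $\xi$ of order 3.

**Left ideals of $D$.** Every quaternion algebra over a finite field is split, so $D\cong M_2(F)$. The nonzero proper left ideals of $M_2(F)$ are the annihilators of the $p+1$ lines in $F^2$. Each is a simple module of dimension 2. Each contains exactly one line of square-zero matrices, namely those whose image lies in the annihilated line.

The square-zero elements of $D$ are the quaternions $d=d_1i+d_2j+d_3k$ with $d_1^2+d_2^2+d_3^2=0$. Thus $d\mapsto Dd$ is a bijection from this projective conic to the set of nonzero proper left ideals.

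There are $1+\varepsilon$ points of the conic with $d_3=0$. For these $\tau(d)=-d$, so $\tau$ fixes $Dd$. The remaining nonzero proper left ideals are
$$D_{x,y}=D\,(k-yi-xj),\qquad (x,y)\in C.$$
In particular, $|C|=p-\varepsilon$. By (2), the group $K$ acts on their parameters by
$$\tau(x,y)=(-x,-y),\qquad \sigma(x,y)=(y,x),\qquad \rho(x,y)=(-y,-x). \tag{3}$$
So $\tau$ moves every $D_{x,y}$. The element $\sigma$ fixes $D_{x,y}$ exactly when $x=y$, and $\rho$ fixes it exactly when $x+y=0$.

## 5. Proof of the theorem for odd primes

**The minimal submodules.** Suppose that both $\rho$ and $\tau$ move a submodule $U$. Since $\tau$ fixes $U_E$, it moves $U_D$. Hence $U_D=D_{x,y}$ for some $(x,y)\in C$. If $x+y=0$, then $\rho$ fixes $U_D$ and must move $U_E$. So $U$ contains one of the submodules
$$D_{x,y}\quad(x+y\neq0),\qquad\qquad E_\xi\oplus D_{x,-x}\quad(2x^2=-1,\ \xi\text{ of order }3). \tag{4}$$
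Each of these is moved by both $\rho$ and $\tau$, and none contains another. They therefore correspond exactly to the minimal semisymmetric covers. Those of the first kind are simple modules, so their covers are minimal edge-transitive. Those of the second kind are not simple.

**Voltages.** By the description of the edges in Section 2, the two coordinates of $\zeta_{x,y}$ are the cochains
$$([1]-[-1])\,([1]-x[i]+y[j]),\qquad ([1]-[-1])\,([k]-y[i]-x[j]).$$
Their classes lie in $V_4$. With $d=k-yi-xj$, their images under $\varphi$ are $-2kd$ and $2d$. These are linearly independent, so they form a basis of $D_{x,y}$.

Likewise, $\theta_\xi$ is the cochain $8e_Q([a]-\xi[a^2])$. Its class lies in $V_2$, and its image $8w(1-\xi w)$ under $\pi$ spans $E_\xi$. This proves (a).

**Isomorphisms and lifted groups.** For type I, part (b) is immediate from (3). If submodules of the second kind in (4) exist, there are four of them, since there are two choices each for $x$ and $\xi$. Each is moved by $\rho$, $\sigma$ and $\tau$. So they form one regular $K$-orbit, and the largest group that lifts is $H$. This proves (b).

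**The count.** Let $f\in\{0,2\}$ be the number of solutions of $2x^2=-1$. Of the $p-\varepsilon$ points of $C$, the $f$ points with $x+y=0$ are excluded from type I. The $f$ points with $x=y$ form $f/2$ orbits. All other points lie in orbits of length 4. The number of classes of type I is therefore
$$\frac f2+\frac{p-\varepsilon-2f}4=\frac{p-\varepsilon}4.$$
Type II contributes one more class exactly when $-2$ is a square and $F^\times$ has an element of order 3. These conditions say that $p\equiv1$ or $3\pmod8$ and $p\equiv1\pmod3$, that is, $p\equiv1$ or $19\pmod{24}$. This proves (c). ∎

## 6. Comparison with the original tables

This section is not needed for the proof. Identify the vertices $n+1$ and $n+9$ of [9] with $u_n$ and $v_n$, for $0\le n\le7$. Each coordinate of the two-dimensional voltages in [9, §7] takes values $c_0,\dots,c_3,-c_0,\dots,-c_3$ on the arcs $(u_n,u_{n+1})$, and vanishes elsewhere. The class of such a cochain lies in $V_4$, and its image under $\varphi$ is
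$$2(c_0a-c_1ka^2+c_2ka+c_3a^2).$$
Substituting the entries of the tables gives the following dictionary.

* For $p\equiv3\pmod4$, the subspace $U_{\alpha,\beta}$ of [9] is $D\,(i+\alpha j+\beta k)$.
* For $p\equiv1\pmod4$, let $\iota\in F$ be the square root of $-1$ used in [9], and put $\lambda=1+s$ and $\mu=1+\iota s$. The subspace $U(s)$ of [9] is
$$D\,\big((\lambda^2+\mu^2)\,i+\iota(\mu^2-\lambda^2)\,j-2\iota\lambda\mu\,k\big).$$

The two families of [9] are thus two parametrizations of the conic in Section 4. The three-dimensional voltages of [9] correspond to type II. In the arXiv version of those tables, $\sqrt3$ should be read as $\sqrt{-3}$; note that $3$ is not a square when $p\equiv19\pmod{24}$.

Background on the Hurwitz units and on quaternion algebras over finite fields can be found in [1].
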